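# Arbitrary frequency jumping of Akhmediev breathers in multicomponent nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which sequences of Akhmediev breathers a single pair of weak sidebands can excite in the $N$-component nonlinear Schrödinger equations. In both the focusing and the defocusing regime, every finite sequence $k_1\omega\to k_2\omega\to\dots\to k_M\omega$ of harmonics of the input frequency occurs. It may contain downward jumps and repetitions, and it need not start at $\omega$. We show that $M+1$ components always suffice, while most sequences require at least $M/2$. These results rest on a solution of the initial value problem with an error estimate. For every plane wave and all but a discrete set of frequencies, a modulation of amplitude $\varepsilon$ follows explicit multi-breathers through any fixed number of growth-decay cycles, up to a positive power of $\varepsilon$. No parameter is fitted.

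## I. Introduction

Modulation instability (MI) turns a weak periodic ripple on a plane wave into a train of large pulses [1]. In the scalar focusing nonlinear Schrödinger equation (NLSE), one cycle of growth and decay is described by an Akhmediev breather (AB) [2]. If harmonics of the input frequency $\omega$ are also unstable, their breathers first appear in the order $\omega\to2\omega\to3\omega\to\cdots$. This is higher-order MI [3].

Coupled NLSEs [4] have further instability bands, even in the defocusing regime [5]. They possess vector ABs [6,7], including nondegenerate ABs that share one frequency [8]. Chen, Liu and Akhmediev found that a two-component evolution can skip stable harmonics [9]. For three components, Chen and Liu [10] found four types of such abnormal jumping. The two longest are
$$
\omega\to k_1\omega\to k_2\omega,\qquad \omega\to2\omega\to k_1\omega\to k_2\omega .
$$
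All four start at $\omega$ and increase. They were observed in simulations and compared with multi-ABs whose shifts were adjusted to the numerical output.

Asymptotic methods predict the timing of the cycles. Grinevich and Santini obtained the leading-order recurrence formulas for the scalar NLSE [11,12]. Ling et al. matched individual MI branches to two-component ABs [13]. Closest to the present work, Dong, Wang and Liu [14] applied matched asymptotic expansions to the focusing two-component system. They found that a mode of gain $G$, seeded at order $\varepsilon^k$, peaks near the times $(2n+1)(k/G)\log(1/\varepsilon)$, with corrections due to the earlier cycles. Their derivation is formal.

Here we ask which jumping sequences are possible, and how many components they require. We prove that all finite sequences are possible (Theorem 2), and that the number of components needed grows linearly with the length (Theorem 3). To do so we first solve the initial value problem with an error bound (Theorem 1). This proves the timing law of Ref. [14] and extends it to all $N$ and both signs of the nonlinearity, including cycles in which several ABs overlap.

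Section II recalls the exact solutions, and Sec. III shows that degenerate frequencies are exceptional. Theorem 1 is stated in Sec. IV and proved in Sec. V. Section VI treats arbitrary jumping, and Sec. VII concludes. Two calculations are placed in appendices.

## II. $N$-component NLSEs and exact multi-AB solutions

We consider
$$
i\psi^{(j)}_t+\tfrac12\psi^{(j)}_{xx}+\sigma\sum_{n=1}^N|\psi^{(n)}|^2\psi^{(j)}=0,\qquad \sigma=\pm1,
$$
and its plane wave $a_je^{i\theta_j}$, where $a_j>0$ and $\theta_j=\beta_jx+(\sigma|a|^2-\beta_j^2/2)t$. Put $\psi^{(j)}=q_je^{i\theta_j}$ and $\beta=\mathrm{diag}(\beta_j)$. The problem simulated in Ref. [10] is
$$
iq_t+i\beta q_x+\tfrac12q_{xx}+\sigma(|q|^2-|a|^2)q=0,\qquad q(x,0)=(1+\varepsilon\cos\omega x)\,a. \tag{1}
$$
Its solution is global and smooth. Components with equal wavenumbers stay proportional and can be merged [10], so we take the $\beta_j$ distinct. We write $\|\cdot\|$ for the $H^2$ norm and $\langle\cdot\rangle$ for the mean over the period $2\pi/\omega$.

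### A. Unstable modes

Define
$$
m(\zeta)=\sigma\sum_j\frac{a_j^2}{\zeta+\beta_j},\qquad \Lambda(\zeta)=\zeta-m(\zeta).
$$
An *unstable mode* $\alpha$ is a pair $(k,\chi)$, with $k\ge1$ an integer and $\operatorname{Im}\chi>0$, such that
$$
1+\sigma\sum_j\frac{a_j^2}{(\chi+\beta_j)(\chi+\Omega+\beta_j)}=0,\qquad \Omega=k\omega. \tag{2}
$$
Equivalently, $\Lambda(\chi+\Omega)=\Lambda(\chi)$. We attach to the mode the numbers
$$
\tilde\chi=\chi+\Omega,\quad y=\operatorname{Im}\chi,\quad \lambda_\alpha=\Lambda(\chi),\quad \mu=\tfrac i2(\chi^2-\tilde\chi^2),\quad G=\operatorname{Re}\mu=\Omega y,
$$
and $\Lambda'=\Lambda'(\chi)$, $\tilde\Lambda'=\Lambda'(\tilde\chi)$. The index $\alpha$ is added when needed.

Let $w_t=\mathcal Lw$ be the linearization of Eq. (1) at $a$. The amplitudes $f=\langle we^{i\Omega x}\rangle$ and $g=\langle w^*e^{i\Omega x}\rangle$ satisfy
$$
if_t=(\tfrac12\Omega^2-\Omega\beta)f-\sigma aa^T(f+g),\qquad -ig_t=(\tfrac12\Omega^2+\Omega\beta)g-\sigma aa^T(f+g).
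$$
The growing exponents of this system are exactly the $\mu_\alpha$ with $\Omega_\alpha=\Omega$. The corresponding left eigenvectors are
$$
F_\alpha(w)=\sum_ja_j\Big(\frac{f_j}{\chi+\beta_j}+\frac{g_j}{\tilde\chi+\beta_j}\Big).
$$
The system conserves
$$
f^\dagger(\tfrac12\Omega^2-\Omega\beta)f+g^\dagger(\tfrac12\Omega^2+\Omega\beta)g-\sigma|a^T(f+g)|^2, \tag{3}
$$
which is comparable to $\Omega^2(|f|^2+|g|^2)$ for large $\Omega$. The unstable frequencies are therefore bounded, uniformly for bounded $(a,\beta)$.

We also have $\sigma\operatorname{Im}\lambda_\alpha>0$. Indeed, $\operatorname{Im}\lambda_\alpha=y(1+\sigma\Sigma)$, where
$$
\Sigma=\sum_j\frac{a_j^2}{|\chi+\beta_j|^2}=\sum_j\frac{a_j^2}{|\tilde\chi+\beta_j|^2}.
$$
For $\sigma=-1$ the sum in Eq. (2) equals $1$. None of its terms is a positive number, so the triangle inequality is strict, and the Cauchy–Schwarz inequality gives $\Sigma>1$.

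### B. Lax pair and breathers

Equation (1) is equivalent to $H_t=i[V,H]$, where $H(q,\lambda)=U+i\partial_x$ acts on periodic functions and
$$
U=\begin{pmatrix}\lambda&\sigma q^\dagger\\ q&-\beta\end{pmatrix},\qquad
V=\frac12\begin{pmatrix}\lambda^2-\sigma|q|^2+2\sigma|a|^2&\sigma q^\dagger(\lambda-\beta)-i\sigma q_x^\dagger\\ (\lambda-\beta)q+iq_x&\sigma qq^\dagger+\beta^2\end{pmatrix}.
$$
Rows and columns are numbered $0,\dots,N$. Let $J=\mathrm{diag}(1,\sigma,\dots,\sigma)$ and $E=\partial_\lambda H=\mathrm{diag}(1,0,\dots,0)$.

At $q=a$ we have $V=U^2/2$, and the eigenvalues of $U$ are the roots of $\Lambda(\zeta)=\lambda$. The eigenvectors satisfy
$$
r(\zeta)=\Big(1,\frac{a_1}{\zeta+\beta_1},\dots,\frac{a_N}{\zeta+\beta_N}\Big)^T,\qquad r(\zeta)^TJr(\zeta')=\frac{\Lambda(\zeta)-\Lambda(\zeta')}{\zeta-\zeta'}. \tag{4}
$$
Thus $v_1=r(\chi)$ and $v_2=r(\tilde\chi)e^{i\Omega x}$ are eigenfunctions of $H(a,\lambda_\alpha)$ with the same eigenvalue $\chi$.

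Let $A$ be a set of modes with distinct $\lambda_\alpha$. Let $Y$ be the matrix with columns $Y_\alpha=z_\alpha v_1+v_2$, $\alpha\in A$, and put
$$
\mathcal G_{\alpha\gamma}=\frac{Y_\alpha^\dagger JY_\gamma}{\lambda_\gamma-\lambda_\alpha^*},\qquad
\phi_-(\zeta)=\prod_{\alpha\in A}\frac{\zeta-\tilde\chi_\alpha}{\zeta-\tilde\chi_\alpha^*},\qquad
\phi_+(\zeta)=\prod_{\alpha\in A}\frac{\zeta-\chi_\alpha}{\zeta-\chi_\alpha^*}.
$$
With $\boldsymbol\lambda=\mathrm{diag}(\lambda_\alpha)$ and $\mathcal N=\mathrm{diag}(1,\phi_-(-\beta_1),\dots,\phi_-(-\beta_N))$, define
$$
B_A(z)_j=\phi_-(-\beta_j)\big[a_j-(Y\mathcal G^{-1}Y^\dagger)_{j0}\big], \tag{5}
$$
$$
T(\lambda)=\mathcal N\big[I-Y\mathcal G^{-1}(\lambda-\boldsymbol\lambda^*)^{-1}Y^\dagger J\big],\qquad
T(\lambda)^{-1}=\big[I+Y(\lambda-\boldsymbol\lambda)^{-1}\mathcal G^{-1}Y^\dagger J\big]\mathcal N^{-1}. \tag{6}
$$
This is the standard iterated Darboux transformation [6,7]. If $z_\alpha\propto e^{\mu_\alpha t}$, the multi-AB $B=B_A(z)$ solves the equation in (1), and
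$$
H(B,\lambda)T=TH(a,\lambda),\qquad (\partial_t-iV(B,\lambda))T=T(\partial_t-iV(a,\lambda)). \tag{7}
$$
A single mode gives the fundamental AB of frequency $k\omega$, centred at the time when $|z|=1$. For $A=\emptyset$ we set $B=a$ and $T=I$.

By Eq. (4), $ie^{i(\chi_\gamma-\chi_\alpha^*)x}\mathcal G_{\alpha\gamma}$ is the Gram matrix in $L^2(x,\infty)$ of the independent functions $z_\alpha e^{i\chi_\alpha x'}+e^{i\tilde\chi_\alpha x'}$. Hence $\mathcal G$ is invertible. Rescaling the columns of $Y$ changes neither $B_A$ nor $T$, so both are smooth on the compact set $z\in(\mathbb C\cup\{\infty\})^A$.

To describe the two ends of the breather, let
$$
S_\alpha(\zeta)=\frac{(\zeta-\chi_\alpha)(\zeta-\tilde\chi_\alpha^*)}{(\zeta-\chi_\alpha^*)(\zeta-\tilde\chi_\alpha)},\qquad \Theta_\alpha=\mathrm{diag}\big(S_\alpha(-\beta_j)^{-1}\big),\qquad\Theta_A=\prod_{\alpha\in A}\Theta_\alpha .
$$
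Then $B_A(0)=a$, $B_A(\infty)=\Theta_Aa$, and
$$
T(\Lambda(\zeta))\,r(\zeta)=\begin{cases}\phi_-(\zeta)\,r(\zeta),&z=0,\\ \phi_+(\zeta)\,\mathrm{diag}(1,\Theta_A)\,r(\zeta),&z=\infty.\end{cases} \tag{8}
$$
For one mode this follows from Eq. (4), and for several by iteration. Multiplication by the constant phases $\Theta_\alpha$ is a symmetry of the equation.

## III. Degeneracy analysis of the unstable modes

For a mode $(k,\chi)$, put $m_n=m(\chi+n\omega)$, $c_{-1}=0$, $c_0=1$, and
$$
\begin{aligned}
[\Lambda(\chi+n\omega)-\lambda_\alpha]\,c_n&=(m_n+m_{n-1})c_{n-1}+m_{n-1}c_{n-2},\qquad 0<n<k,\\
C_\alpha&=(m_k+m_{k-1})c_{k-1}+m_{k-1}c_{k-2}.
\end{aligned} \tag{9}
$$
The number $C_\alpha$ measures how strongly the input seeds the mode. We call $(a,\beta,\omega)$ *regular* if the following hold.

- **(R1)** The $\lambda_\alpha$ are pairwise distinct.
- **(R2)** For each mode, $\Lambda'$, $\tilde\Lambda'$ and $\tilde\Lambda'-\Lambda'$ are nonzero.
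- **(R3)** For each mode, $C_\alpha\ne0$.

By (R1), no root of $\Lambda(\zeta)=\lambda_\alpha$ other than $\chi$ and $\tilde\chi$ lies in $\chi+\omega\mathbb Z$. In particular, Eq. (9) is solvable. Different modes may have equal frequencies and equal gains, as they do for the symmetric backgrounds of Ref. [10].

**Proposition.** *For every background and every $\omega_0>0$, all but finitely many $\omega\ge\omega_0$ are regular.*

*Proof.* Only finitely many $k$ occur for $\omega\ge\omega_0$. For each $k$, a value of $\lambda_\alpha$ allows only finitely many $\omega$. It is therefore enough to show that each condition fails at finitely many values of $\lambda$.

Exclude the finitely many critical values of $\Lambda$. The roots $\zeta_i(\lambda)$ of $\Lambda(\zeta)=\lambda$ are then simple, and they are branches of one irreducible algebraic function. Any chosen root can be continued to the branch with $\zeta\sim\lambda$ at infinity. The other roots then tend to the points $-\beta_j$. A nonzero algebraic function has finitely many zeros, so we need only show that no failure holds identically.

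A failure of (R1) is a relation $k'(\zeta_i-\zeta_j)=k(\zeta_l-\zeta_n)$ with $(i,j)\ne(l,n)$. Some root has a nonzero coefficient in it. Continuing that root to the unbounded branch shows that the relation is not an identity. A failure of (R2) is a relation $\zeta_i'=\zeta_j'$, whose sides tend to $1$ and $0$ after continuation.

For (R3), regard $\omega=(\tilde\chi-\chi)/k$ as a function of $\lambda$, and continue $\tilde\chi$ to the unbounded branch. As $\lambda\to\infty$,
$$
\omega\sim\lambda/k,\qquad m_0\sim-k\omega,\qquad m_n\sim\frac{\sigma|a|^2}{n\omega}\ \ (n\ge1),\qquad \Lambda(\chi+n\omega)-\lambda\sim-(k-n)\omega\ \ (0<n<k).
$$
For $k=1$ this gives $C_\alpha\sim-\omega$. For $k\ge2$ it gives $c_1\to k/(k-1)$. With $\varpi=-\sigma|a|^2/\omega^2$, it also gives
$$
c_n=\frac{\varpi}{k-n}\Big[\Big(\frac1n+\frac1{n-1}+o(1)\Big)c_{n-1}+\Big(\frac1{n-1}+o(1)\Big)c_{n-2}\Big],\qquad 2\le n<k.
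$$
By induction, $c_n/\varpi^{\lfloor n/2\rfloor}$ has a positive limit. So does $-C_\alpha/(\omega\varpi^{\lfloor k/2\rfloor})$. Hence $C_\alpha\not\equiv0$. ∎

## IV. Prediction of the growth-decay cycles from the initial modulation

Assume that at least one mode is unstable, and put $L=\log(1/\varepsilon)$. Assign to each mode the numbers
$$
\frac{2n+1}{\omega\operatorname{Im}\chi_\alpha},\qquad n=0,1,2,\dots \tag{10}
$$
Let $\tau_1<\tau_2<\cdots$ be all their distinct values, and put $\tau_0=-\tau_1$. Let $A_p$ be the set of modes to which $\tau_p$ is assigned. Define
$$
\rho_\alpha=\Big(\frac\varepsilon2\Big)^{k}\frac{C_\alpha\,(\Omega-2iy)}{2iy\Omega\,(\tilde\Lambda'-\Lambda')},\qquad
\Gamma_{\alpha\alpha}=\Big(\frac\varepsilon2\Big)^{2k}\frac{C_\alpha^2\,(\Omega^2+4y^2)}{4y^2\Omega^2(\tilde\Lambda'-\Lambda')^2},\qquad
\Gamma_{\alpha\gamma}=\frac{S_\gamma(\chi_\alpha)}{S_\gamma(\tilde\chi_\alpha)}\quad(\gamma\ne\alpha).
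$$

**Theorem 1.** *Let $N\ge1$, $\sigma=\pm1$, and let $(a,\beta,\omega)$ be regular. Fix $p\ge1$. Let $n_\gamma$ be the number of indices $p'<p$ with $\gamma\in A_{p'}$. For $\alpha\in A_p$ put*
$$
z_\alpha(t)=\rho_\alpha e^{\mu_\alpha t}\prod_\gamma\Gamma_{\alpha\gamma}^{\,n_\gamma}\prod_{\gamma\in A_p\setminus\{\alpha\}}\frac{(\tilde\chi_\alpha-\tilde\chi_\gamma)(\chi_\alpha-\tilde\chi_\gamma^*)}{(\tilde\chi_\alpha-\tilde\chi_\gamma^*)(\chi_\alpha-\tilde\chi_\gamma)}. \tag{11}
$$
*There is $\delta>0$ such that, as $\varepsilon\to0$, the solution of Eq. (1) satisfies*
$$
\Big\|q(t)-\Big(\prod_\gamma\Theta_\gamma^{\,n_\gamma}\Big)B_{A_p}(z(t))\Big\|=O(\varepsilon^\delta)
$$
*uniformly for $(\tau_{p-1}+\tau_p)/2\le t/L\le(\tau_p+\tau_{p+1})/2$.*

Since $|z_\alpha|$ is a constant times $e^{G_\alpha(t-\tau_pL)}$, the $p$th cycle takes place at $t=\tau_pL+O(1)$. If $A_p=\{\alpha\}$, it is a fundamental AB centred at
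$$
t=\frac1{G_\alpha}\Big[(2n_\alpha+1)\log\frac1{|\rho_\alpha|}-\sum_{\gamma\ne\alpha}n_\gamma\log|\Gamma_{\alpha\gamma}|\Big].
$$
The modes therefore first appear in order of decreasing $\operatorname{Im}\chi$, which is the gain divided by the frequency. In the scalar case $\operatorname{Im}\chi=(a^2-k^2\omega^2/4)^{1/2}$, and the usual order follows.

As an example, take the most complex case of Ref. [10]: $\sigma=1$, $a_j=1$, $\{\beta_j\}=\{2,0,-2\}$ and $\omega=0.9$. The eigenvalues printed with its Fig. 11 give the following values.

| Harmonic $k$ | Number of modes | $\operatorname{Im}\chi$ | Gain $G$ | First value of (10) |
|---|---|---|---|---|
| 1 | 2 | 0.7737 | 0.70 | 1.44 |
| 1 | 1 | 0.7386 | 0.66 | 1.50 |
| 3 | 2 | 0.4382 | 1.18 | 2.54 |
| 5 | 1 | 0.3094 | 1.39 | 3.59 |

The first recurrence has $\tau=4.31$. For regular $\omega$ at or near $0.9$, Theorem 1 thus gives the sequence $\omega\to3\omega\to5\omega$ observed there.

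## V. Proof of the predicted dynamics

During a cycle, higher Fourier harmonics become of order one, while their unstable modes must retain seeds as small as a power of $\varepsilon$. We therefore follow each mode through the Lax operator, which preserves such small quantities.

We write $f\lesssim g$ for $|f|\le cg$, and $f\prec g$ for $|f|\le c\,\varepsilon^\delta g$ with some $\delta>0$. The constants are independent of $\varepsilon$ and $t$.

### A. Spectral amplitudes

By (R1) and (R2), the eigenvalue $\chi_\alpha$ of $H(a,\lambda_\alpha)$ has algebraic multiplicity two. Let $P$ be the Riesz projection of $H(q,\lambda)$ for a small fixed circle around it, and set
$$
K_\alpha=\big(H-\tfrac12\operatorname{tr}(HP)\big)P,\qquad \Delta_\alpha(\lambda)=\tfrac12\operatorname{tr}K_\alpha^2 .
$$
These are analytic in $(q,q^*,\lambda)$ near $(a,a,\lambda_\alpha)$ [15]. The flow conjugates $H$, so they remain defined along the solution, and $\Delta_\alpha(\lambda)$ is conserved. From $P(\partial_\lambda P)P=0$ we get $\partial_\lambda\Delta_\alpha=\operatorname{tr}(K_\alpha E)$.

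At $q=a$ the operator $K_\alpha$ has eigenvalues $\pm d_0(\lambda)$ on the range of $P$, where
$$
d_0(\lambda_\alpha)=0,\qquad d_0':=d_0'(\lambda_\alpha)=\tfrac12\big(1/\Lambda'-1/\tilde\Lambda'\big)\ne0 .
$$
Thus $\lambda_\alpha$ is a nondegenerate critical point of $\Delta_\alpha$. For the data (1) it moves to a critical point $\lambda_\alpha^\varepsilon=\lambda_\alpha+O(\varepsilon)$. Critical values were used as invariants of the scalar NLSE by Li and McLaughlin [16].

We always evaluate $K_\alpha$ at $\lambda_\alpha^\varepsilon$ for the solution $q$, and at $\lambda_\alpha$ for a breather. For the solution $q$, then,
$$
\operatorname{tr}(K_\alpha E)=0\quad\text{for all }t. \tag{12}
$$

For $q$ near $a$, let
$$
\kappa_\alpha=\begin{pmatrix}d&u\\ s&-d\end{pmatrix}
$$
be the matrix of $K_\alpha$ in the basis $Pv_1,Pv_2$. The operator $\partial_t-iV$ commutes with $P$ and $K_\alpha$. Therefore
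$$
\dot\kappa_\alpha=[\mathcal M,\kappa_\alpha], \tag{13}
$$
where $\mathcal M$ is the matrix of $iPVP$. It is Lipschitz in $(q,\lambda)$ and equals $\mathcal M_0=\frac i2\mathrm{diag}(\chi^2,\tilde\chi^2)$ at $(a,\lambda_\alpha)$.

The rows $v^1=r(\chi)^TJ/\Lambda'$ and $v^2=r(\tilde\chi)^TJe^{-i\Omega x}/\tilde\Lambda'$ satisfy $v^iv_j=\delta_{ij}$ pointwise. The differential of $u$ at $a$ in the direction $w$ is $\langle v^1\,\delta U\,v_2\rangle=\sigma F_\alpha(w)/\Lambda'$.

By (R2), the unstable eigenvalues in each Fourier block of $\mathcal L$ are simple, so the $F_\alpha$ are coordinates on the unstable subspace. Let $Q$ be the spectral projection onto their common kernel. Equation (3) bounds the high blocks uniformly, and the finitely many others grow at most polynomially on the range of $Q$. Hence
$$
\|e^{t\mathcal L}Q\|\lesssim(1+t)^{2N},\qquad t\ge0. \tag{14}
$$
For $q$ and a breather $B$ near $a$, with $w=q-B$, Taylor's formula now gives
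$$
\|w\|\lesssim\|Qw\|+\sum_\alpha|u_\alpha(q)-u_\alpha(B)|+(\|B-a\|+\|w\|)\|w\|+\varepsilon . \tag{15}
$$

The next two lemmas are proved in the appendices. We write $E_{12},E_{21}$ for the $2\times2$ matrix units.

**Lemma 1.** *At $t=0$,*
$$
\kappa_\alpha=(\varepsilon/2)^kC_\alpha\big(E_{12}/\Lambda'+E_{21}/\tilde\Lambda'\big)+O(\varepsilon^{k+1}).
$$
*Hence $\Delta_\alpha=\hat\Delta_\alpha(1+O(\varepsilon))$, where $\hat\Delta_\alpha=(\varepsilon/2)^{2k}C_\alpha^2/(\Lambda'\tilde\Lambda')$.*

**Lemma 2.** *For $\alpha\notin A$, $K_\alpha(B_A(z))=0$. For $\alpha\in A$,*
$$
\begin{aligned}
\kappa_\alpha(B_A(z))&=z_\alpha\big[\nu_\alpha^-E_{12}+O(\max_\gamma|z_\gamma|)\big]&&\text{near }z=0,\\
\kappa_\alpha(\Theta_A^{-1}B_A(z))&=z_\alpha^{-1}\big[\nu_\alpha^+E_{21}+O(\max_\gamma|z_\gamma|^{-1})\big]&&\text{near }z=\infty,
\end{aligned}
$$
*where $\nu_\alpha^-=2d_0'\tilde\Lambda'\phi_-(\chi)/\phi_-'(\tilde\chi)$ and $\nu_\alpha^+=-2d_0'\Lambda'\phi_+(\tilde\chi)/\phi_+'(\chi)$. Moreover,*
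$$
\frac{\hat\Delta_\alpha}{\nu_\alpha^-\nu_\alpha^+}=\prod_{\gamma\in A}\Gamma_{\alpha\gamma}. \tag{16}
$$

### B. Modes that take no part in a cycle

A *model* for the mode $\alpha$ is a nonzero function $\hat u\propto e^{\mu_\alpha t}$, together with $\hat s=\hat\Delta_\alpha/\hat u$. We say that a matrix $\kappa$ *follows* $\hat u$ if
$$
|\kappa-\hat uE_{12}-\hat sE_{21}|\prec|\hat u|+|\hat s| .
$$
This property survives a change of basis of the form $I+O(\varepsilon^\delta)$.

**Lemma 3.** *Let $B=B_A(z(t))$ be a breather solution, with $A$ possibly empty, and let $\alpha\notin A$. Suppose that $\|q-B\|\prec1$ on an interval of length $O(L)$. Let $\kappa$ be the matrix of $K_\alpha(q)$ in the basis $PT(\lambda_\alpha)v_1,PT(\lambda_\alpha)v_2$. If $\kappa$ follows $\hat u$ at the start of the interval, it does so throughout.*

*Proof.* Let $\eta=\varepsilon^\delta$, with $\delta\le1$, bound both $\|q-B\|$ and the initial relative error. The matrices $T^{\pm1}(\lambda_\alpha)$ are uniformly bounded. By Eq. (7), $P=TP_0T^{-1}+O(\eta)$, where $P_0=P(a,\lambda_\alpha)$. The second identity in (7) then gives $\dot\kappa=[\mathcal M_0+O(\eta),\kappa]$, in the same way as Eq. (13).

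Differentiating the first identity in (7) with respect to $\lambda$ gives
$$
T^{-1}ET=E+[T^{-1}\partial_\lambda T,H(a,\lambda_\alpha)].
$$
The commutator vanishes between two factors $P_0$. The matrix of $PEP$ is therefore $\mathrm{diag}(1/\Lambda',1/\tilde\Lambda')+O(\eta)$. Equation (12) and (R2) imply
$$
|d|\lesssim\eta(|u|+|s|). \tag{17}
$$

Put $\varrho=|\hat u|+|\hat s|$, and recall that $d^2+us=\Delta_\alpha$. As long as $|u|+|s|\le2\varrho$, we have
$$
\dot u=\mu u+O(\eta\varrho),\qquad \dot s=-\mu s+O(\eta\varrho),\qquad us=\hat u\hat s+O(\eta\varrho^2).
$$
While $|\hat s|\ge|\hat u|$, the second relation gives $s/\hat s=1+O(\eta L)$, and the third then gives $u-\hat u=O(\eta L\varrho)$. Once $|\hat u|\ge|\hat s|$, the first relation gives $u/\hat u=1+O(\eta L)$, and the third gives $s-\hat s=O(\eta L\varrho)$. The roles change at most once, because $|\hat u/\hat s|$ increases. Since $\eta L\prec1$, the bound $|u|+|s|\le2\varrho$ persists by continuity. ∎

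By Eq. (8), if all $z_\gamma\prec1$, the matrix of Lemma 3 follows $\hat u$ exactly when $\kappa_\alpha(q)$ follows $\hat u\,\phi_-(\chi)/\phi_-(\tilde\chi)$. If all $z_\gamma^{-1}\prec1$, the same holds with $\phi_+$ and $\kappa_\alpha(\Theta_A^{-1}q)$. Passage through the breather therefore changes the model by
$$
\hat u_\alpha\longmapsto\hat u_\alpha\prod_{\gamma\in A}\Gamma_{\alpha\gamma}. \tag{18}
$$

### C. Growth of a breather

**Lemma 4.** *Let $[t_0,t_1]$ have length $O(L)$. Suppose that at $t_0$ we have $\|q-a\|\prec1$ and each $\kappa_\alpha$ follows a model $\hat u_\alpha$. Let $A$ be a possibly empty set of modes such that*

- *$|\hat u_\alpha|+|\hat s_\alpha|\prec1$ on $[t_0,t_1]$ for $\alpha\notin A$;*
- *$|\hat s_\alpha(t_0)|\prec|\hat u_\alpha(t_0)|\prec1$ for $\alpha\in A$.*

*Put $z_\alpha=\hat u_\alpha/\nu_\alpha^-$ and $Z=\sum_{\alpha\in A}|z_\alpha|$. If $Z(t_1)$ is below a sufficiently small constant, then $\|q-B_A(z)\|\prec1$ on $[t_0,t_1]$.*

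*Proof.* Let $\delta_0\le1$ be an exponent valid in all the hypotheses. Put $B=B_A(z)$ and $w=q-B$. We work on the maximal interval starting at $t_0$ on which $\|w\|\le\varepsilon^{\delta_0/2}$.

We have $\|B-a\|\lesssim Z$. Also $Z(t')\le Z(t)e^{-G_{\min}(t-t')}$ for $t'\le t$, so $\int Z\,dt\lesssim1$. The difference satisfies $w_t=\mathcal Lw+O(Z\|w\|+\varepsilon^{\delta_0})$. Duhamel's formula and Eq. (14) give
$$
\|Qw(t)\|\lesssim L^{2N+1}\varepsilon^{\delta_0}+Z(t)\int_{t_0}^t\|w\| .
$$

For $\alpha\notin A$, Lemma 2 gives $u_\alpha(B)=0$, and Lemma 3 gives $|u_\alpha(q)|\lesssim\varepsilon^{\delta_0}$.

For $\alpha\in A$, let $X=|\kappa_\alpha(q)-\kappa_\alpha(B)|/|z_\alpha|$ in the Frobenius norm. Lemma 2 gives $X(t_0)\lesssim\varepsilon^{\delta_0}$ and $|\kappa_\alpha(B)|\lesssim|z_\alpha|$. Subtract Eq. (13) for $B$ from that for $q$. The commutator with $\mathcal M_0$ multiplies the entries by $0$ or $\pm\mu$, so the growth it causes is cancelled by that of $|z_\alpha|$. Thus
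$$
\dot X\le c\,(Z+\varepsilon^{\delta_0/2})X+c\,(\|w\|+\varepsilon),\qquad\text{and so}\qquad X(t)\lesssim L\varepsilon^{\delta_0}+\int_{t_0}^t\|w\| .
$$

Insert these estimates into Eq. (15). The term $Z\|w\|$ is absorbed because $Z$ is small, which leaves
$$
\|w(t)\|\lesssim L^{2N+1}\varepsilon^{\delta_0}+Z(t)\int_{t_0}^t\|w\| .
$$
Gronwall's inequality gives $\|w\|\lesssim L^{2N+2}\varepsilon^{\delta_0}$. This improves the assumed bound, so the maximal interval is all of $[t_0,t_1]$. ∎

### D. Passage from one cycle to the next

*Proof of Theorem 1.* We use induction on $p$. Remove the accumulated phases $\prod_\gamma\Theta_\gamma^{n_\gamma}$ from $q$. The induction hypothesis is that, at a starting time, $\|q-a\|\prec1$ and each $\kappa_\alpha$ follows
$$
\hat u_\alpha=\Big(\frac\varepsilon2\Big)^{k}\frac{C_\alpha}{\Lambda'}\,e^{\mu_\alpha t}\prod_\gamma\Gamma_{\alpha\gamma}^{\,n_\gamma}. \tag{19}
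$$
For $p=1$ the starting time is $0$, and this is Lemma 1. For $p>1$ it is $(\tau_{p-1}+h')L$, for some fixed $h'$ with $0<h'<(\tau_p-\tau_{p-1})/2$.

Up to positive constants,
$$
|\hat u_\alpha|=\varepsilon^{(2n_\alpha+1)k}e^{G_\alpha t},\qquad |\hat s_\alpha|=\varepsilon^{(1-2n_\alpha)k}e^{-G_\alpha t}.
$$
Both are $\prec1$ when $t/L$ stays in a compact subset of the open interval with endpoints $(2n_\alpha\pm1)/(\omega y_\alpha)$.

*Before the cycle.* Take $t_0=(\tau_p-h_0)L$ with $h_0>0$ small. Lemmas 4 and 3, with $A=\emptyset$, carry the induction hypothesis to $t_0$. There $|\hat s_\alpha|\prec|\hat u_\alpha|\prec1$ for $\alpha\in A_p$. Apply Lemma 4 again, with $A=A_p$ and $B=B_A(z)$. For some $\delta>0$ and a large constant $R$, it gives $\|q-B\|\lesssim\varepsilon^\delta$ up to $t_1=\tau_pL-R$. The parameters $z_\alpha=\hat u_\alpha/\nu_\alpha^-$ are those of Eq. (11).

*During the cycle.* The dispersive part of Eq. (1) is unitary on the algebra $H^2$, and $B$ is bounded in it. Hence, for a constant $c_0$,
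$$
\|q-B\|\lesssim\varepsilon^\delta e^{c_0(t-t_1)}
$$
as long as the right side is small. Choose $h>0$ with $(c_0+G_{\max})h<\delta$ and $h<(\tau_{p+1}-\tau_p)/2$. Then $\|q-B\|\prec\varepsilon^{G_{\max}h}$ up to $t_2=(\tau_p+h)L$.

*After the cycle.* At $t_2$, $|z_\alpha|^{-1}$ is of order $\varepsilon^{G_\alpha h}$, so $\|\Theta_A^{-1}q-a\|\prec1$. For $\alpha\notin A$, Lemma 3 on $[t_0,t_2]$ gives the new model (18).

For $\alpha\in A$ we have $\|q-B\|+\varepsilon\prec|z_\alpha|^{-1}$ at $t_2$. By Lemma 2, $\kappa_\alpha(\Theta_A^{-1}q)$ follows the model whose decaying entry is $\nu_\alpha^+/z_\alpha$. Its growing entry is
$$
\frac{\hat\Delta_\alpha z_\alpha}{\nu_\alpha^+}=\hat u_\alpha\frac{\hat\Delta_\alpha}{\nu_\alpha^-\nu_\alpha^+},
$$
which is $\prec|z_\alpha|^{-1}$ at $t_2$. By Eq. (16), this is again the rule (18).

The induction hypothesis therefore holds for $p+1$. We have proved the estimate of the theorem on $[t_0,t_2]$. On the rest of the stated interval, the first step for $p$ and for $p+1$ shows that $q$ and $B$ are both within a power of $\varepsilon$ of the same plane wave. ∎

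## VI. Excitation of arbitrary frequency jumping

We say that a regular triple $(a,\beta,\omega)$ *realizes* $(k_1,\dots,k_M)$ if, for each $p\le M$, the set $A_p$ is a single mode of harmonic $k_p$. By Theorem 1, for all small $\varepsilon$ the first $M$ cycles are then well-separated fundamental ABs with frequencies $k_1\omega\to\dots\to k_M\omega$.

### A. Every sequence occurs

**Theorem 2.** *Fix $\sigma=\pm1$ and $\omega>0$. Let $k_1,\dots,k_M$ be any positive integers and $t_1,\dots,t_M$ any positive numbers. There are regular backgrounds with $M+1$ components that have exactly $M$ unstable modes $(k_j,\chi_j)$, with all ratios $\operatorname{Im}\chi_1/\operatorname{Im}\chi_j$ arbitrarily close to $t_j/t_1$. In particular, every sequence of length $M$ is realized with $M+1$ components.*

*Proof.* We arrange weak components in a chain and tune each neighbouring pair to one of the required frequencies. Number the components $0,\dots,M$. Put $\Omega_j=k_j\omega$, $b_0=1$ and $b_j=\Omega_j/(t_jb_{j-1})$. For small $\vartheta>0$, take
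$$
a_j=\sqrt\vartheta\,b_j,\qquad \beta_0=0,\qquad \beta_j-\beta_{j-1}=\Omega_j-\sigma\vartheta\,\frac{b_{j-1}^2+b_j^2}{\Omega_j}. \tag{20}
$$
Let $\beta_j^0$ be the value of $\beta_j$ at $\vartheta=0$.

By Eq. (3), only a fixed finite set of frequencies $\Omega=k\omega$ has to be examined. After clearing denominators, Eq. (2) is a real monic polynomial in $\chi$. As $\vartheta\to0$, its roots tend to the points $-\beta_j^0$ and $-\beta_i^0-\Omega$. A root with a simple limit is real, since nonreal roots come in conjugate pairs. Every other limit is double, and occurs exactly when
$$
\Omega=\beta_j^0-\beta_i^0=\Omega_{i+1}+\dots+\Omega_j,\qquad i<j .
$$

Near such a limit, put
$$
\chi=-\beta_j+\frac{\sigma\vartheta\xi}{\Omega},\qquad D=\Omega\sum_{l=i+1}^j\frac{b_{l-1}^2+b_l^2}{\Omega_l}.
$$
Then $\chi+\Omega+\beta_i=\sigma\vartheta(\xi+D)/\Omega$. Equation (2), in the form $m(\chi+\Omega)-m(\chi)=\Omega$, becomes
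$$
\frac{b_i^2}{\xi+D}-\frac{b_j^2}{\xi}=1+O(\vartheta)
$$
for bounded $\xi$. The limiting quadratic is $\xi^2+(D-b_i^2+b_j^2)\xi+b_j^2D$, with discriminant
$$
\big[D-(b_i+b_j)^2\big]\big[D-(b_i-b_j)^2\big]. \tag{21}
$$
When this is nonzero, the implicit function theorem continues both roots to small $\vartheta$. They account for the double limit.

*Neighbouring components.* If $j=i+1$, then $D=b_i^2+b_j^2$, and the discriminant is $-4b_i^2b_j^2$. We obtain one unstable mode of harmonic $k_j$, with
$$
\operatorname{Im}\chi_j=\vartheta\,\frac{b_{j-1}b_j}{\Omega_j}+O(\vartheta^2)=\frac{\vartheta}{t_j}+O(\vartheta^2).
$$

*All other pairs.* If $j\ge i+2$, the Cauchy–Schwarz inequality gives
$$
D>(\Omega_{i+1}+\Omega_j)\Big(\frac{b_i^2}{\Omega_{i+1}}+\frac{b_j^2}{\Omega_j}\Big)\ge(b_i+b_j)^2 .
$$
The discriminant (21) is positive, and both roots are real. The tuning (20) therefore stabilizes every unwanted resonance.

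Fix a small $\vartheta$. There are exactly the $M$ required modes, and all roots examined are simple. The same is true at all nearby frequencies $\omega'$, and by the Proposition we may choose $\omega'$ regular. Multiplying $a,\beta,\omega'$ and all $\chi_j$ by $\omega/\omega'$ preserves Eq. (2), regularity and the ratios. This restores the frequency $\omega$.

Finally, choose $t_1<t_2<\dots<t_M<3t_1$. By Eq. (10), the modes appear in the order $1,\dots,M$ before any of them recurs. ∎

For example, three components suffice for the downward jump $5\omega\to2\omega$ in either regime, starting from an input frequency $\omega$ that is itself linearly stable.

Theorems 1 and 2 together also describe the possible timings. Each mode must recur at odd multiples of its first time, to leading order in $L$. When $N$ is free, the harmonics are arbitrary, and the ratios of the first times can be prescribed to any accuracy.

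### B. The number of components required

**Theorem 3.** *Fix $N$ and $M$. Among the sequences of $M$ distinct integers in $[1,k_*]$, only $O(k_*^{2N})$ are realized with at most $N$ components, as $k_*\to\infty$. If $M>2N$, their proportion therefore tends to zero. The least number $N(M)$ of components that suffices for all sequences of length $M$ satisfies*
$$
M/2\le N(M)\le M+1
$$
*in each regime.*

*Proof.* It is enough to count for a fixed sign and exactly $N$ components. Scaling and a common shift of the wavenumbers do not change the order of the modes, so take $\omega=1$ and $\beta_1=0$.

Suppose that a sequence of distinct integers is realized. Its $M$ cycles are all first appearances. By Eq. (10), its set of entries is
$$
\{k\le k_*:\ \text{Eq. (2) with }\Omega=k\text{ has a root with }\operatorname{Im}\chi\ge y_*\}, \tag{22}
$$
where $y_*>0$ is the value of $\operatorname{Im}\chi$ for the last cycle.

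By the Tarski–Seidenberg theorem, the condition in (22) is determined by the signs of finitely many polynomials in $(\Omega,a_1,\dots,a_N,\beta_2,\dots,\beta_N,y_*)$. Their number and degrees depend only on $N$. Setting $\Omega=1,\dots,k_*$ gives $O(k_*)$ polynomials of bounded degree in $2N$ real variables.

A family of $n$ real polynomials of bounded degree in a fixed number $l$ of variables takes $O(n^l)$ sign patterns [17]. There are thus $O(k_*^{2N})$ sets (22), and each accounts for at most $M!$ sequences. The total number of sequences is asymptotic to $k_*^M$. This proves the lower bound, and Theorem 2 gives the upper bound. ∎

## VII. Conclusions

A single pair of sidebands can excite any finite sequence of harmonic ABs in the multicomponent NLSEs, whether focusing or defocusing. The jumping patterns of Refs. [9,10] are special cases. The backgrounds are given by Eq. (20), up to an arbitrarily small adjustment, and their number of components is optimal up to an asymptotic factor of two. For every regular background, Eq. (11) gives the parameters of all the breathers directly from the input.

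The results concern a fixed number of cycles as $\varepsilon\to0$. The exponent $\delta$ and the admissible size of $\varepsilon$ depend on the background and on that number, and we have not optimized them. The exact value of $N(M)$ and the dynamics at nonregular frequencies remain open.

## Appendix A: Initial spectral amplitudes

We prove Lemma 1. The calculation is of the type used for the instability intervals of Hill's equation [18]; a two-component version appears in Ref. [14]. At $t=0$,
$$
H=H(a,\lambda)+\varepsilon\cos(\omega x)\,W,\qquad W=\begin{pmatrix}0&\sigma a^T\\ a&0\end{pmatrix}.
$$
The coefficients of $\varepsilon^n$ in $P$ and $HP$ shift the Fourier index by at most $n$. The matrices $\langle v^iPv_j\rangle$ and $\langle v^iHPv_j\rangle$ therefore have off-diagonal entries $O(\varepsilon^k)$, uniformly for $\lambda$ near $\lambda_\alpha$. The same follows for $u$ and $s$. By analyticity, replacing $\lambda_\alpha^\varepsilon$ with $\lambda_\alpha$ changes them by $O(\varepsilon^{k+1})$.

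At $\lambda_\alpha$ we have $(H-\chi)Pv_1=c(\varepsilon)Pv_1+sPv_2$, with a scalar $c(\varepsilon)=O(\varepsilon)$. Write $s=s_k(\varepsilon/2)^k+\cdots$ and $U_0=U(a,\lambda_\alpha)$. Let $\mathbf p_n$ be the coefficient of $(\varepsilon/2)^ne^{in\omega x}$ in $Pv_1$, so that $\mathbf p_0=r(\chi)$. The term $c(\varepsilon)Pv_1$ contains no such monomial, and comparison of coefficients gives
$$
(U_0-\chi-n\omega)\mathbf p_n+W\mathbf p_{n-1}=\delta_{nk}\,s_k\,r(\tilde\chi),\qquad 1\le n\le k .
$$
For $n<k$, let $c_n$ be the top entry of $\mathbf p_n$. The lower rows show that its other entries are $a_j(c_n+c_{n-1})/(\chi+n\omega+\beta_j)$. The top row is then the recurrence (9).

For $n=k$, multiply by $r(\tilde\chi)^TJ$. With $R_n=(\chi+n\omega-U_0)^{-1}$, this gives
$$
s_k\tilde\Lambda'=r(\tilde\chi)^TJ\,WR_{k-1}W\cdots R_1W\,r(\chi)=C_\alpha .
$$
Starting from $Pv_2$ instead gives $u_k\Lambda'$ as the same product in reverse order, where $u=u_k(\varepsilon/2)^k+\cdots$. The two products are equal by transposition, because $U_0^T=JU_0J$ and $W^T=JWJ$.

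Finally, the matrix of $PEP$ is $\mathrm{diag}(1/\Lambda',1/\tilde\Lambda')+O(\varepsilon)$, so Eq. (12) gives $d=O(\varepsilon^{k+1})$. ∎

## Appendix B: Spectral amplitudes of multi-ABs

We prove Lemma 2. Let $\Pi_1,\Pi_2$ be the two eigenprojections of $H(a,\lambda)$ that continue $v_i\langle v^i\,\cdot\,\rangle$. For $\lambda\ne\lambda_\alpha$ nearby, Eq. (7) gives
$$
K_\alpha(B,\lambda)=d_0(\lambda)\,T(\lambda)(\Pi_1-\Pi_2)T(\lambda)^{-1}.
$$
If $\alpha\notin A$, then $T^{\pm1}$ are regular at $\lambda_\alpha$, and the limit is zero.

If $\alpha\in A$, then by Eq. (6) $T^{-1}$ has a simple pole with residue $Y_\alpha\xi_\alpha$, where $\xi_\alpha$ is a row vector. Also $T(\lambda_\alpha)Y_\alpha=0$, $v^1Y_\alpha=z_\alpha$ and $v^2Y_\alpha=1$. Taking the limit, with $T=T(\lambda_\alpha)$, we find
$$
K_\alpha f=d_0'\,T(z_\alpha v_1-v_2)\langle\xi_\alpha f\rangle=2d_0'z_\alpha\,Tv_1\langle\xi_\alpha f\rangle=-2d_0'\,Tv_2\langle\xi_\alpha f\rangle .
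$$

The row $\xi_\alpha$ is smooth near $z=0$. At $z=0$, Eq. (8) and the residue of its inverse give
$$
Tv_1=\phi_-(\chi)v_1,\qquad \xi_\alpha v_1=0,\qquad \xi_\alpha v_2=\tilde\Lambda'/\phi_-'(\tilde\chi).
$$
This proves the first expansion.

The row $z_\alpha\xi_\alpha$ is smooth near $z=\infty$. There, after removal of $\Theta_A$,
$$
Tv_2=\phi_+(\tilde\chi)v_2,\qquad z_\alpha\xi_\alpha v_1=\Lambda'/\phi_+'(\chi),\qquad z_\alpha\xi_\alpha v_2=0 .
$$
This proves the second.

The factors of $\phi_\pm$ with $\gamma=\alpha$ contribute $2iy\Omega/(\Omega-2iy)$ to $\phi_-(\chi)/\phi_-'(\tilde\chi)$, and $2iy\Omega/(\Omega+2iy)$ to $\phi_+(\tilde\chi)/\phi_+'(\chi)$. Hence
$$
\nu_\alpha^-\nu_\alpha^+=\frac{(\tilde\Lambda'-\Lambda')^2}{\Lambda'\tilde\Lambda'}\,\frac{4y^2\Omega^2}{\Omega^2+4y^2}\prod_{\gamma\in A\setminus\{\alpha\}}\Gamma_{\alpha\gamma}^{-1},
$$
which is Eq. (16). ∎
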